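\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Bal}{\mathcal{W}}
\newcommand{\Div}{\mathcal{D}}
\newcommand{\Alp}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\title[Continuous divergences for $\Z^d$-actions]{Continuous divergences for $\Z^d$-actions:\\ the Kelly--Sadun conjecture and the Ma\~n\'e lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37B52, 37A20; Secondary 37B05, 37D35, 82B20.}
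\keywords{Gottschalk--Hedlund theorem; pattern equivariant transport; ergodic optimization; sub-action}

\begin{document}

\begin{abstract}
We study when a bound on Birkhoff sums over finite subsets of $\Z^d$, in terms of the size of their boundary, is accounted for by a continuous divergence. For $d=1$, this is the subject of the Gottschalk--Hedlund theorem and the Ma\~n\'e lemma. We show that both statements fail for every $d\geq2$. First, we disprove the conjecture of Kelly and Sadun that bounded mass transport on a repetitive tiling can be made weakly pattern equivariant. Next, we prove that the Gottschalk--Hedlund property fails for every free minimal $\Z^d$-action, and we characterize continuous divergences for uniquely ergodic actions. Finally, on every non-trivial full $\Z^d$-shift we construct a locally constant potential with no continuous sub-action.
\end{abstract}

\maketitle
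\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A recurring step in ergodic theory is to convert an estimate for Birkhoff sums into a relation between continuous functions. Let $T$ be a homeomorphism of a compact metric space $X$ and let $f\colon X\to\R$ be continuous. If $T$ is minimal and the sums $\sum_{i=0}^{n-1}f\circ T^i$ are uniformly bounded, the Gottschalk--Hedlund theorem \cite{GH} provides a continuous $g$ with $f=g\circ T-g$. If $T$ is a full shift and $f$ is H\"older, with maximal ergodic average $\beta(f)$, the Ma\~n\'e lemma \cite{Bousch,CLT,CG,Mane,Savchenko} provides a continuous $g$ with $f\leq\beta(f)+g\circ T-g$. The first result is basic in the study of bounded discrepancy, and the second underlies much of ergodic optimization \cite{Contreras,Jenkinson}.

The same questions arise for tilings and lattice models, where $T$ is an action of $\Z^d$. Birkhoff sums $S_Ff=\sum_{m\in F}f\circ T^m$ are then indexed by finite sets $F\subseteq\Z^d$, and the role of coboundaries is played by the \emph{divergences}
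$$
\dv g=\sum_{i=1}^d\left(g_i\circ T^{e_i}-g_i\right),\qquad g=(g_1,\dots,g_d)\colon X\to\R^d.
$$
The sum of a divergence over $F$ is a flux through the edge boundary $\partial F$. Hence, if $f=\dv g$ with $g$ continuous, then $f$ is \emph{well-balanced}, meaning that
$$
\|f\|_\partial:=\sup_F\frac{\|S_Ff\|_\infty}{|\partial F|}<\infty.
$$
This is the condition in Laczkovich's criterion \cite{Laczkovich} for a point set to be a bounded displacement of a lattice. We write $\Bal$ for the space of continuous well-balanced functions and $\Div\subseteq\Bal$ for the space of divergences of continuous maps. The Gottschalk--Hedlund theorem says that $\Div=\Bal$ for minimal actions of $\Z$.

Kelly and Sadun \cite{KellySadun} considered two strongly pattern equivariant mass distributions on a repetitive aperiodic tiling of $\R^d$ with finite local complexity. Their difference defines a class in the top \v Cech cohomology of the hull. A bounded transport between them exists exactly when this class is \emph{well-balanced}, and a weakly pattern equivariant one exists exactly when it is \emph{asymptotically negligible} \cite[Theorem~1.3]{KellySadun} (see \S\ref{sec:tilings} for definitions). Kelly and Sadun conjectured that every well-balanced class is asymptotically negligible \cite[Conjecture~1.4]{KellySadun}. They proved this for $d=1$ and for canonical cut-and-project tilings of codimension one. They also asked the same question in every degree $k\leq d$ \cite[\S4]{KellySadun}; for $k=1$ the answer is positive \cite{KellendonkSadun}.

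Our first result disproves the conjecture and answers the question in all the remaining degrees.

\begin{restatable}{thm}{theoremone}\label{thm:tiling}
For every $d\geq2$, there is a repetitive aperiodic tiling of $\R^d$ by labeled unit cubes, with finite local complexity and uniform patch frequencies, which has in each degree $2\leq k\leq d$ a well-balanced cohomology class that is not asymptotically negligible. In particular, it carries two positive strongly pattern equivariant mass distributions that admit a bounded transport but no weakly pattern equivariant transport.
\end{restatable}

For tilings by cubes, the conjecture concerns the locally constant elements of $\Bal$. If all continuous functions are allowed, the failure no longer depends on the choice of the system. We also identify the condition that replaces balance in the uniquely ergodic case. Let $A_nf$ denote the Birkhoff average of $f$ over the cube $\{0,\dots,n-1\}^d$.

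\begin{restatable}{thm}{theoremtwo}\label{thm:general}
Let $T$ be a continuous action of $\Z^d$ on a compact metric space $X$.
\begin{enumerate}
\item[(a)] If $T$ is free and minimal, then $\Div=\Bal$ if and only if $d=1$. For $d\geq2$, the space $\Div$ is separable in the norm $\|\cdot\|_\partial$, whereas $\Bal$ is not.
\item[(b)] If $T$ is uniquely ergodic, then a continuous function $f$ belongs to $\Div$ if and only if $\|A_nf\|_\partial\to0$.
\end{enumerate}
\end{restatable}

We then turn to the Ma\~n\'e lemma. A \emph{sub-action} for a potential $h\colon\Alp^{\Z^d}\to\R$ is a map $g$ such that
$$
h\leq\beta(h)+\dv g.
$$
In statistical mechanics, a sub-action removes frustration: it replaces $h$ by an equivalent potential whose local terms can all be optimized at once. Locally constant sub-actions correspond to the $m$-potentials of Holszty\'nski and Slawny \cite{HS}. Using non-periodic ground states, Mi\k{e}kisz \cite{Miekisz1,Miekisz2} showed that a finite-range model need not have one. A further difference between one and two dimensions, concerning the stability of maximizing measures, was found in \cite{GQS}. For a single transformation, the regularity of $h$ needed in the Ma\~n\'e lemma has recently been studied in \cite{JZ}. We know of no earlier example of a locally constant potential on a full shift without \emph{continuous} sub-actions.

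To measure the failure, let
$$
\varepsilon_n(h)=\inf_g\,\max\left(h-\dv g\right)-\beta(h),
$$
where $g$ ranges over the maps that depend only on the coordinates in $[-n,n]^d$. For $d=1$ and $h$ locally constant, $\varepsilon_n(h)=0$ for all large $n$.

\begin{restatable}{thm}{theoremthree}\label{thm:mane}
Let $d\geq2$ and let $\Alp$ be a finite alphabet with at least two symbols. There is a locally constant potential $h\colon\Alp^{\Z^d}\to\R$ that has no continuous sub-action, and for which $\varepsilon_n(h)$ is of exact order $1/n$. If $|\Alp|=900$, then $h$ can be chosen to be a nearest-neighbor potential whose ergodic maximizing measures are the Dirac masses at $30$ fixed points.
\end{restatable}

The order $1/n$ is the slowest possible, and bounded sub-actions always exist (Proposition~\ref{prop:bounded}). Thus, in all of our examples it is the continuity of the solution that is lost in higher dimensions.

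\section{Preliminaries}

\subsection{Actions and Birkhoff sums}

Throughout, $X$ is a non-empty compact metric space and $T=(T^m)_{m\in\Z^d}$ is an action on $X$ by homeomorphisms. The action is {\bf free} if all stabilizers are trivial, {\bf minimal} if all orbits are dense, and {\bf uniquely ergodic} if it has a single invariant Borel probability measure $\mu$. We put
$$
Q_n=\{0,\dots,n-1\}^d\qquad\text{and}\qquad A_n=n^{-d}S_{Q_n}.
$$
Unique ergodicity is equivalent to the uniform convergence of $A_nf$ to a constant, namely $\int f\,d\mu$, for every $f\in C(X)$.

The {\bf boundary} $\partial F$ of a finite set $F\subseteq\Z^d$ is the set of nearest-neighbor edges with exactly one endpoint in $F$. The supremum defining $\|f\|_\partial$ is taken over non-empty finite sets. Taking $F=\{0\}$ gives $\|f\|_\infty\leq2d\|f\|_\partial$.

\subsection{Divergences}

For $g\colon X\to\R^d$, let $\|g\|_\infty=\max_i\|g_i\|_\infty$. After cancellation, $S_F\dv g$ has one term $\pm g_i\circ T^m$ for each edge of $\partial F$. Therefore,
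\begin{equation}\label{eq:flux}
\|\dv g\|_\partial\leq\|g\|_\infty.
\end{equation}
The elements of $\Div=\dv\left(C(X)^d\right)$ are called {\bf continuous divergences}. The operators $A_n$ commute with $\dv$. For $m\in Q_n$, telescoping along a monotone lattice path from $0$ to $m$ expresses $f-f\circ T^m$ as a divergence. Averaging over $m$, we obtain
\begin{equation}\label{eq:local}
f-A_nf=\dv(L_nf),\qquad\|L_nf\|_\infty\leq n\|f\|_\infty,
\end{equation}
where each component of $L_nf$ is a linear combination of the functions $f\circ T^m$ with $m\in Q_n$.

\subsection{Tilings and pattern equivariant cochains}\label{sec:tilings}

We follow \cite[\S2 and \S4]{KellySadun}. A real cochain on the cell complex of a tiling is {\bf strongly pattern equivariant} if its value on a cell is determined by the pattern within a fixed distance of that cell. It is {\bf weakly pattern equivariant} if it is a uniform limit of such cochains. Strongly pattern equivariant cochains compute the real \v Cech cohomology of the hull.

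The class of a strongly pattern equivariant $k$-cocycle $\alpha$ is {\bf well-balanced} if the value of $\alpha$ on every $k$-chain is bounded by a fixed multiple of the mass of the boundary of the chain. By Stokes' formula, this holds whenever $\alpha=\delta\gamma$ with $\gamma$ bounded. The class is {\bf asymptotically negligible} if $\alpha=\delta\gamma$ with $\gamma$ weakly pattern equivariant.

For a finite alphabet $\Alp$, the {\bf full shift} $\Alp^{\Z^d}$ carries the action $(T^mx)_p=x_{p+m}$. A point $\xi\in\Alp^{\Z^d}$ defines a tiling with finite local complexity, in which the cube $m+[0,1]^d$ has label $\xi_m$. Let $X$ be the orbit closure of $\xi$. The tiling is {\bf repetitive} if $X$ is minimal, it has {\bf uniform patch frequencies} if $X$ is uniquely ergodic, and it is {\bf aperiodic} if $\xi$ has no non-zero period.

The $k$-cells are indexed by pairs $(m,I)$, where $m\in\Z^d$ is the lowest corner and $I\subseteq\{1,\dots,d\}$ is the set of $k$ spanning directions. We have
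\begin{equation}\label{eq:delta}
\delta\gamma(m,I)=\sum_{i\in I}(-1)^{|\{j\in I\,:\,j<i\}|}\bigl(\gamma(m+e_i,I\setminus\{i\})-\gamma(m,I\setminus\{i\})\bigr).
\end{equation}
A cochain is strongly (resp.\ weakly) pattern equivariant exactly when it has the form $(m,I)\mapsto a_I(T^m\xi)$ with every $a_I\colon X\to\R$ locally constant (resp.\ continuous).

\subsection{Maximizing measures}

For $h\in C(X)$, the {\bf maximal ergodic average} $\beta(h)$ is the maximum of $\int h\,d\mu$ over all invariant Borel probability measures. A measure attaining it is {\bf maximizing}. A potential on a full shift is {\bf nearest-neighbor} if it is a finite sum of functions, each depending on one site or on two adjacent sites.

\section{Relations between balance and continuous solvability}

In this section we prove Theorems~\ref{thm:tiling} and~\ref{thm:general}. We begin with the positive results, which show what a counterexample must violate.

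\subsection{Balance implies approximate solvability}

The next lemma combines the feasibility theorem for flows \cite{Gale} with an average over all translates of a tiling by cubes. The latter device is used for almost additive set maps in \cite[\S4.3]{BI}.

\begin{lemma}\label{lem:approx}
Let $f\in C(X)$, $C\geq0$, and $\epsilon>0$.
\begin{enumerate}
\item[(a)] If $|S_Ff|\leq C|\partial F|$ for every finite $F$, there is $g\in C(X)^d$ with $\|g\|_\infty\leq C$ and $\|f-\dv g\|_\infty\leq\epsilon$.
\item[(b)] If $S_Ff\leq C|\partial F|$ for every finite $F$, there is $g\in C(X)^d$ with $\|g\|_\infty\leq C$ and $f\leq\dv g+\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $n$ with $2dC/n\leq\epsilon/2$. Call a map $\phi\colon\Z^d\to[-C,C]^d$ a flow, and put $D\phi(m)=\sum_i(\phi_i(m+e_i)-\phi_i(m))$. The restrictions $D\phi|_{Q_n}$ form a compact convex set $K\subseteq\R^{Q_n}$. For $u\in\R^{Q_n}$, extended by zero, summation by parts gives
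$$
\max_{y\in K}\langle u,y\rangle=C\sum_{i,m}|u(m)-u(m-e_i)|=C\int_0^\infty\bigl(|\partial\{u>t\}|+|\partial\{u<-t\}|\bigr)\,dt.
$$
On the other hand, for $x\in X$,
$$
\sum_mu(m)f(T^mx)=\int_0^\infty\bigl(S_{\{u>t\}}f(x)-S_{\{u<-t\}}f(x)\bigr)\,dt.
$$
By separation, the vector $(f(T^mx))_{m\in Q_n}$ lies in $K$ in case (a). In case (b) it lies in $K-[0,\infty)^{Q_n}$, since for this set only $u\geq0$ needs to be tested.

A flow chosen for $x$ works, up to an error $\epsilon/2$, in a neighborhood of $x$. A partition of unity thus gives flows $\phi^x$, depending continuously on $x$, such that for every $m\in Q_n$ the difference $f(T^mx)-D\phi^x(m)$ is at most $\epsilon/2$, in absolute value in case (a). Define
$$
g_i(x)=n^{-d}\sum_{m\in Q_n}\phi_i^{T^{-m}x}(m).
$$
Then $g$ is continuous, $\|g\|_\infty\leq C$, and
$$
g_i(T^{e_i}x)=n^{-d}\sum_{m\in Q_n-e_i}\phi_i^{T^{-m}x}(m+e_i).
$$
Replacing $Q_n-e_i$ by $Q_n$ changes $2n^{d-1}$ terms. Hence,
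$$
\Bigl|\dv g(x)-n^{-d}\sum_{m\in Q_n}D\phi^{T^{-m}x}(m)\Bigr|\leq\frac{2dC}{n}\leq\frac\epsilon2.
$$
Comparing each term of the last sum with $f(T^mT^{-m}x)=f(x)$ finishes the proof.
\end{proof}

\subsection{Approximation and unique ergodicity imply continuous solvability}

The following criterion is a dynamical counterpart of the description of divergences of continuous vector fields on $\R^d$ in \cite{DP}. The telescoping argument at the end of the proof is the one used by Cuneo \cite{Cuneo} to construct additive realizations; see also \cite[\S4.1]{BI}.

\begin{proposition}\label{prop:criterion}
Suppose that $T$ is uniquely ergodic. For $f\in C(X)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $f\in\Div$.
\item[(ii)] $\lim_{n\to\infty}\|A_nf\|_\partial=0$.
\item[(iii)] $\inf_{f'\in\Div}\|f-f'\|_\partial=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $f=\dv g$, we may subtract a constant vector and assume that $\int g\,d\mu=0$. Then $\|A_nf\|_\partial\leq\|A_ng\|_\infty\to0$ by \eqref{eq:flux}, so (i) implies (ii). By \eqref{eq:local}, (ii) implies (iii).

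We claim that every non-zero $u\in\Div$ can be written as $u=\dv g$ with $g$ continuous and $\|g\|_\infty\leq3\|u\|_\partial$. Write $u=\dv g^0$ with $g^0$ continuous and of mean zero, and choose $n$ such that $\|A_ng^0\|_\infty\leq\|u\|_\partial/2$. By Lemma~\ref{lem:approx}, there is a continuous $g^1$ with $\|g^1\|_\infty\leq\|u\|_\partial$ such that $r=u-\dv g^1$ satisfies $n\|r\|_\infty\leq\|u\|_\partial/2$. Then
$$
u=A_nu+(\mathrm{id}-A_n)(\dv g^1+r)=\dv\left(A_ng^0+g^1-A_ng^1+L_nr\right),
$$
which proves the claim.

Now assume (iii), and choose $f_j\in\Div$ with $\|f-f_j\|_\partial\leq2^{-j}$. By the claim, $f_{j+1}-f_j=\dv g^{(j)}$ for continuous maps $g^{(j)}$ with $\sum_j\|g^{(j)}\|_\infty<\infty$. Since $f_j\to f$ uniformly, $f=f_1+\dv\sum_{j\geq1}g^{(j)}$ belongs to $\Div$.
\end{proof}

\subsection{Bounded transport does not imply weakly pattern equivariant transport}

The example is an array of Toeplitz type \cite{JK}. In each row, charges $+1$ and $-1$ alternate, which makes the array well-balanced. However, the positive charges of different rows line up along arbitrarily long segments, which violates condition (ii) above.

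\theoremone*

\begin{proof}
\emph{Construction.} Let $q_0=1$ and $q_n=2^{n+3}q_{n-1}$. For $n\geq1$, the set
$$
E_n=\bigl([-2q_{n-1},2q_{n-1})\cap\Z\bigr)+q_n\Z
$$
is $q_n$-periodic and has density $2^{-n-1}$. These sets cover $\Z$, so every integer $j$ has a \emph{level} $\ell(j)=\min\{n:j\in E_n\}$. The union $E_1\cup\dots\cup E_{n-1}$ is $q_{n-1}$-periodic and has density less than $1/2$. This gives the following property.
\begin{enumerate}
\item[($*$)] Among any $q_{n-1}$ consecutive integers in $[0,2q_{n-1})$, all have level at most $n$, and at least half have level exactly $n$.
\end{enumerate}

For $m\in\Z^d$, let $\phi(m)=1$ if $m_1$ is congruent modulo $q_{\ell(m_2)}$ to one of $1,\dots,q_{\ell(m_2)}/2$, and let $\phi(m)=0$ otherwise. Put
$$
c(m)=\phi(m+e_1)-\phi(m)=
\begin{cases}
1&\text{if }m_1\equiv0\pmod{q_{\ell(m_2)}},\\
-1&\text{if }m_1\equiv q_{\ell(m_2)}/2\pmod{q_{\ell(m_2)}},\\
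0&\text{otherwise.}
\end{cases}
$$
To remove the periods in the other directions, let $t(j)$ be the parity of the $2$-adic valuation of $3j+1$, and define
$$
\xi_m=\bigl(c(m),t(m_3),\dots,t(m_d)\bigr).
$$
Let $X$ be the orbit closure of $\xi$, and let $f\colon X\to\R$ be the locally constant function with $f(T^m\xi)=c(m)$.

\smallskip
\emph{Repetitivity and frequencies.} If $\ell(j)\leq n$, then $\ell$ is constant on $j+q_n\Z$. Consequently, for each $m$, the array $\xi$ is constant on $m+q_n\Z^d$ for all large $n$. Every finite pattern of $\xi$ therefore recurs along a lattice, and $X$ is minimal.

Let $Z_n$ be the set of $m$ such that $q_n$ divides $m_1$, or divides $3m_i+1$ for some $i\geq3$. It is a union of cosets of $q_n\Z^d$ and has density at most $d/q_n$. The array $\xi$ is constant on every other coset $m+q_n\Z^d$. This is clear for the entries $t(m_i)$, and for $c$ when $\ell(m_2)\leq n$. When $\ell(m_2)>n$, the function $c$ vanishes on the coset, because $q_n$ divides $q_{n+1}/2$. Thus, for every locally constant $a$, the function $m\mapsto a(T^m\xi)$ is periodic outside a periodic set of arbitrarily small density. Its averages over large cubes converge uniformly to a constant, so $X$ is uniquely ergodic.

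\smallskip
\emph{Aperiodicity.} Let $p$ be a period of $\xi$. The row of $c$ at height $m_2$ has least period $q_{\ell(m_2)}$, so $p_2$ is a period of $\ell$. Each set $\{\ell=n\}$ is non-empty by ($*$) and has density at most $2^{-n-1}$, which forces $p_2=0$. Then every $q_n$ divides $p_1$, so $p_1=0$. Finally, suppose that $p_i\neq0$ for some $i\geq3$, and let $s$ be its $2$-adic valuation. If $3j+1$ has valuation $s+1$, then $3(j+p_i)+1$ has valuation $s$. Hence $t(j+p_i)\neq t(j)$, a contradiction.

\smallskip
\emph{The function $f$ is not a continuous divergence.} Fix $n\geq1$, put $q=q_{n-1}$, and let $F=Q_q-(q-1)e_1$. For $p\in Q_q$, the first coordinates of the cube $F+p$ form an interval of $q$ integers that contains $0$ and lies in $(-q,q)$. Its second coordinates form an interval of $q$ integers in $[0,2q)$. The sum of $c$ over a row of this cube is $0$ if the row has level less than $n$, because it consists of whole periods. The sum is $1$ if the row has level $n$. By ($*$), $S_{F+p}f(\xi)\geq q^{d-1}/2$. Averaging over $p$ and using $|\partial F|=2dq^{d-1}$, we find
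$$
\|A_qf\|_\partial\geq\frac{S_FA_qf(\xi)}{|\partial F|}\geq\frac1{4d}.
$$
Since $n$ is arbitrary, Proposition~\ref{prop:criterion} shows that $f\notin\Div$.

\smallskip
\emph{The cohomology classes.} Fix $2\leq k\leq d$. Define a bounded $(k-1)$-cochain by $\gamma(m,J)=\phi(m)$ if $J=\{2,\dots,k\}$, and $\gamma(m,J)=0$ otherwise. Since $\phi$ depends only on $m_1$ and $m_2$, formula \eqref{eq:delta} shows that $\alpha=\delta\gamma$ equals $c(m)$ on the cell $(m,\{1,\dots,k\})$ and vanishes on all other $k$-cells. So $\alpha$ is a strongly pattern equivariant cocycle, and its class is well-balanced.

Suppose that $\alpha$ had a weakly pattern equivariant primitive. Then \eqref{eq:delta} with $I=\{1,\dots,k\}$ would give $g_1,\dots,g_k\in C(X)$ such that
$$
f=\sum_{i=1}^k\left(g_i\circ T^{e_i}-g_i\right)
$$
on the orbit of $\xi$, and hence on $X$. This contradicts $f\notin\Div$.

For the last assertion, give the cube $m+[0,1]^d$ mass $2+c(m)$ in one distribution and mass $2$ in the other. Their difference is the cocycle $\alpha$ for $k=d$, so the characterization of transports in \cite[Theorem~1.3]{KellySadun}, recalled in the introduction, applies.
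\end{proof}

\begin{remark}
The bounded transport is explicit: the cube at $m$ sends mass $\phi(m+e_1)$ to the cube at $m+e_1$.
\end{remark}

\subsection{Balance does not imply continuous solvability for any free action}

In the previous example, flows of different scales occupy different rows. Such rows need not be available in a general system, so we divert the large-scale flows around the small-scale ones instead. The summability of the ratios between scales plays the same role as in the Poincar\'e inequalities for carpets in \cite{MTW}.

In this subsection, vector fields on $\R^d$ are measured in the Euclidean norm, and $\nabla\cdot v$ is the usual divergence.

\begin{lemma}\label{lem:shield}
Let $d\geq2$, $s>0$, $0<\eta\leq1$, and $R=5s/\eta$. Let $P\subseteq\R^d$ be a set whose points are more than $2R$ apart, and let $v$ be a smooth bounded vector field with bounded divergence. Put $\kappa=2^{d-1}R\,\|\nabla\cdot v\|_\infty$. Then there is a smooth vector field $v'$ such that $\nabla\cdot v'=\nabla\cdot v$,
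$$
\|v'\|_\infty\leq(1+\eta)^{d-1}\|v\|_\infty+\kappa,\qquad\text{and}\qquad|v'|\leq\kappa\ \text{ on }\bigcup_{p\in P}B(p,s).
$$
\end{lemma}

\begin{proof}
Convolve $t\mapsto\min\{t^+,(1+\eta)(t-2s)^+\}$ with a smooth even probability density supported in $[-s,s]$. The result $\chi$ vanishes on $[0,s]$ and equals $t$ for $t\geq R$. It also satisfies $0\leq\chi(t)\leq t$ and $0\leq\chi'(t)\leq1+\eta$ for $t\geq0$. Define
$$
\pi(z)=p+\chi(|z-p|)\frac{z-p}{|z-p|}\qquad\text{for }z\in B(p,R),\ p\in P,
$$
with $\pi(p)=p$, and $\pi(z)=z$ elsewhere. This map is smooth, $\|D\pi\|\leq1+\eta$, and $|\pi(z)-z|\leq R$. It is constant on each ball $B(p,s)$.

Identify $v$ with the $(d-1)$-form $\omega=\det(v,\cdot,\dots,\cdot)$, whose norm as a multilinear map is $|v|$. Then $\tau=\dd\omega$ has norm $|\nabla\cdot v|$. Let $\pi_t=(1-t)\pi+t\,\mathrm{id}$. The homotopy formula for the closed form $\tau$ reads $\tau-\pi^*\tau=\dd\zeta$, where
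$$
\zeta_z(u_1,\dots,u_{d-1})=\int_0^1\tau_{\pi_t(z)}\bigl(z-\pi(z),D\pi_t(z)u_1,\dots,D\pi_t(z)u_{d-1}\bigr)\,dt.
$$
As $\|D\pi_t\|\leq2$, the norm of $\zeta$ is at most $\kappa$. Let $v'$ correspond to $\omega'=\pi^*\omega+\zeta$. Then $\dd\omega'=\tau$. The form $\pi^*\omega$ has norm at most $(1+\eta)^{d-1}\|v\|_\infty$. It vanishes on each $B(p,s)$, because $D\pi=0$ there and $\omega$ has positive degree.
\end{proof}

\begin{proposition}\label{prop:nonsep}
If $d\geq2$ and some $x_0\in X$ has trivial stabilizer, then $(\Bal,\|\cdot\|_\partial)$ is not separable.
\end{proposition}

\begin{proof}
Define integers by
$$
r_1=1,\qquad s_n=2dr_n,\qquad R_n=5\cdot2^ns_n,\qquad r_{n+1}=2^nR_n.
$$
Note that $\sum_{j>n}r_j^{-1}\leq2/r_{n+1}\leq1/(2r_n)$. Choose a continuous $\theta_n\colon X\to[0,1]$ with $\theta_n(x_0)=1$, whose support is disjoint from its image under $T^m$ whenever $0<|m|\leq2R_n$. For every $x\in X$, the points of
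$$
P_n(x)=\{p\in\Z^d:\theta_n(T^px)\neq0\}
$$
are then more than $2R_n$ apart. Put
$$
a_n=\frac1{r_n}\left(\one_{Q_{r_n}}-\one_{Q_{r_n}+r_ne_1}\right)\qquad\text{and}\qquad f_n=\sum_{m\in\Z^d}a_n(m)\,\theta_n\circ T^{-m}.
$$
Along an orbit, $f_n(T^mx)=\sum_{p\in P_n(x)}\theta_n(T^px)a_n(m-p)$, and the summands have disjoint supports. Hence $\|f_n\|_\infty\leq1/r_n$, and $f_b=\sum_{n\geq1}b_nf_n$ is continuous for every $b\in\{0,1\}^\N$.

If $b\neq b'$ first differ at the index $n$, then
$$
\left|S_{Q_{r_n}}(f_b-f_{b'})(x_0)\right|\geq r_n^{d-1}-r_n^d\sum_{j>n}r_j^{-1}\geq\frac{r_n^{d-1}}2.
$$
Thus $\|f_b-f_{b'}\|_\partial\geq1/(4d)$, and it only remains to prove that every $f_b$ is well-balanced.

Fix a smooth $\rho\colon\R\to[0,2]$ with support in $(0,1)$ and integral $1$. For a bounded $u\colon\Z^d\to\R$, let
$$
\tilde u(z)=\sum_mu(m)\prod_{i=1}^d\rho(z_i-m_i).
$$
Then $\|\tilde u\|_\infty\leq2^d\|u\|_\infty$, and the integral of $\tilde u$ over $m+[0,1]^d$ is $u(m)$. The vector field
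$$
v_n(z)=e_1\int_{-\infty}^{z_1}\tilde a_n(t,z_2,\dots,z_d)\,dt
$$
is supported in $B(0,s_n)$, is bounded by $2^{d-1}$, and has divergence $\tilde a_n$.

Fix $x\in X$ and $N\geq1$. Starting from $Y_{N+1}=0$, define, for $n=N,\dots,1$,
$$
Y_n=Y_{n+1}'+b_n\sum_{p\in P_n(x)}\theta_n(T^px)\,v_n(\cdot-p),
$$
where $Y_{n+1}'$ is obtained from $Y_{n+1}$ by Lemma~\ref{lem:shield} with $s=s_n$, $\eta=2^{-n}$, and $P=P_n(x)$. By induction, $\nabla\cdot Y_n=\tilde u_n$, where $u_n(m)=\sum_{j=n}^Nb_jf_j(T^mx)$. The constant $\kappa$ at step $n$ is therefore at most
$$
2^{d-1}R_n\cdot\frac{2^{d+1}}{r_{n+1}}=4^d2^{-n}.
$$
Estimating separately outside and inside the balls $B(p,s_n)$, we obtain
$$
\|Y_n\|_\infty\leq\max\left\{(1+2^{-n})^{d-1}\|Y_{n+1}\|_\infty,\ 2^{d-1}\right\}+4^d2^{-n}.
$$
Since $\prod_{n\geq1}(1+2^{-n})\leq e$, it follows that $\|Y_1\|_\infty\leq M:=e^{d-1}(2^{d-1}+4^d)$. The divergence theorem on $F+[0,1]^d$ now gives
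$$
\Bigl|\sum_{n=1}^Nb_nS_Ff_n(x)\Bigr|\leq M|\partial F|
$$
for every finite $F$. Letting $N\to\infty$, we conclude that $\|f_b\|_\partial\leq M$.
\end{proof}

\subsection{Summary}

The preceding results combine as follows.

\theoremtwo*

\begin{proof}
Part (b) is contained in Proposition~\ref{prop:criterion}. For $d=1$, intervals have two boundary edges, so $\Div=\Bal$ by the Gottschalk--Hedlund theorem. For $d\geq2$, the space $\Div$ is separable by \eqref{eq:flux} and the separability of $C(X)^d$, whereas $\Bal$ is not separable by Proposition~\ref{prop:nonsep}.
\end{proof}

\section{Sub-actions on multidimensional full shifts}

Unlike the previous examples, the potential in Theorem~\ref{thm:mane} involves no hierarchy of scales. It has finitely many phases, and it rewards certain straight interfaces between them. These interfaces can be assembled into a closed surface, which rules out a continuous sub-action. In the plane, however, they cannot be used without incurring larger penalties.

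\subsection{Finite range implies existence of a bounded sub-action}

We first record what remains true of the Ma\~n\'e lemma.

\begin{proposition}\label{prop:bounded}
Let $h\colon\Alp^{\Z^d}\to\R$ be locally constant. There is $C\geq0$ such that
\begin{equation}\label{eq:onesided}
S_Fh\leq\beta(h)|F|+C|\partial F|\qquad\text{for every finite }F\subseteq\Z^d.
\end{equation}
Moreover, $\varepsilon_n(h)=O(1/n)$, and $h$ has a bounded, not necessarily measurable, sub-action.
\end{proposition}

\begin{proof}
Suppose that $h$ depends on the coordinates in $\Lambda=\{-r,\dots,r\}^d$. At most $|\Lambda||\partial F|$ translates of $\Lambda$ meet both $F$ and its complement. Put $C=2|\Lambda|\,\|h\|_\infty$.

Fix $x$ and $F$, and choose $N$ such that the sets $F+\Lambda+Nk$, $k\in\Z^d$, are disjoint. Sample a configuration from a maximizing measure, overwrite each set $F+Nk$ with the pattern $x|_F$, and translate the result by a uniformly chosen element of $Q_N$. Its law $\mu'$ is invariant, and
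$$
\beta(h)\geq\int h\,d\mu'\geq\beta(h)+N^{-d}\bigl(S_Fh(x)-\beta(h)|F|-C|\partial F|\bigr).
$$
This proves \eqref{eq:onesided}. By \eqref{eq:local},
$$
h-\dv(L_nh)=A_nh\leq\beta(h)+2dC/n,
$$
so $\varepsilon_{n+r}(h)\leq2dC/n$. Finally, Lemma~\ref{lem:approx}(b) gives maps $g^{(j)}$ bounded by $C$ with $h\leq\beta(h)+\dv g^{(j)}+1/j$. Their pointwise limit along a non-principal ultrafilter is a bounded sub-action.
\end{proof}

\subsection{A weighted inequality for planar graphs}

Let $\Gamma$ be the Tutte--Coxeter graph. It is the incidence graph between the $15$ two-element subsets of a six-element set and the $15$ partitions of that set into three pairs. It is bipartite and $3$-regular, with $30$ vertices and $45$ edges, and it has no cycle of length less than $8$. Write $V=V^+\sqcup V^-$ for its bipartition. By K\H{o}nig's theorem, we can fix a coloring of its edges by $\{1,2,3\}$ in which every vertex meets one edge of each color.

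Let $H$ be a finite simple graph with a graph homomorphism $\lambda\colon H\to\Gamma$ and edge weights $w\geq0$. Each edge of $H$ inherits the color of its image. For a vertex $v$ of $H$, let $w_k(v)$ be the total weight of the edges of color $k$ at $v$, and define the {\bf size} of $v$ as $s(v)=\max_kw_k(v)$.

For $H=\Gamma$ with constant weights, the total weight is $3/2$ times the total size. Planarity improves this constant, as it improves bounds for multicommodity flows \cite{KPR}.

\begin{lemma}\label{lem:planar}
If $H$ is planar, then $\sum_ew(e)\leq\frac43\sum_vs(v)$.
\end{lemma}

\begin{proof}
We argue by induction on the number of vertices, the empty graph being trivial. Call a cycle \emph{short} if its length is less than $8$. By Euler's formula, a planar graph with $j$ vertices that contains a cycle, but no short cycle, has at most $\frac43(j-2)$ edges.

Call a non-empty set $I$ of vertices \emph{removable} if, for every $J\subseteq I$, at most $\frac43|J|$ edges $e$ satisfy $\emptyset\neq e\cap I\subseteq J$. Suppose that such a set exists. The weight of an edge is at most the size of either endpoint. Hence an edge $e$ with $w(e)>t$ satisfies $e\cap I\subseteq\{v\in I:s(v)>t\}$. Integrating over $t>0$, we obtain
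$$
\sum_{e\cap I\neq\emptyset}w(e)\leq\frac43\sum_{v\in I}s(v).
$$
Deleting $I$ does not increase the sizes of the remaining vertices, so the lemma follows from the induction hypothesis in this case.

If $H$ has no short cycle, the set of all its vertices is removable. Otherwise, embed $H$ in the plane and choose a short cycle $Z$ whose closed interior disc is minimal under inclusion. Then $Z$ is the only short cycle in this disc. In particular, $Z$ has no chord inside the disc. Let $I$ be the set of vertices strictly inside $Z$.

Suppose that $I\neq\emptyset$. Given $J\subseteq I$, consider the graph formed by $Z$, the vertices of $J$, and the edges $e$ with $\emptyset\neq e\cap I\subseteq J$. Let $a$ be the number of these edges. Subdivide one edge of $Z$ so that $Z$ has length $8$. The resulting planar graph has no short cycle, so
$$
a+8\leq\tfrac43\left(|J|+8-2\right),\qquad\text{that is,}\qquad a\leq\tfrac43|J|.
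$$
Thus $I$ is removable.

Suppose finally that $I=\emptyset$, so that $Z$ bounds a face. Since $\Gamma$ has no short cycle, the closed walk $\lambda(Z)$ backtracks. That is, there are consecutive vertices $u,v,u'$ of $Z$ with $\lambda(u)=\lambda(u')$. The vertices $u$ and $u'$ are distinct and not adjacent. Identify them across the face, and merge parallel edges by adding their weights. The new graph is planar, has a homomorphism to $\Gamma$, and has the same total weight. The new vertex has size at most $s(u)+s(u')$, and the other sizes are unchanged. The induction hypothesis again gives the result.
\end{proof}

\subsection{An inequality for interfaces}

Cut each square $m+[0,1]^2$, $m\in\Z^2$, along the diagonal from $m+e_1$ to $m+e_2$. Call the triangle containing $m$ {\bf positive} and denote it by $\Delta_m^+$. Call the other one {\bf negative} and denote it by $\Delta_m^-$. Vertical, horizontal, and diagonal sides have {\bf type} $1$, $2$, and $3$, respectively. Every side separates a positive triangle from a negative one. The neighbors of $\Delta_m^+$ across its sides of types $1$, $2$, and $3$ are $\Delta^-_{m-e_1}$, $\Delta^-_{m-e_2}$, and $\Delta^-_m$.

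Label the triangles by vertices of $\Gamma$. Consider a side of type $k$ whose positive triangle has label $a$ and whose negative triangle has label $b$. The side is {\bf neutral} if $a=b$. It is {\bf good} if $a\in V^+$, $b\in V^-$, and $ab$ is an edge of $\Gamma$ of color $k$. In all other cases it is {\bf bad}.

\begin{proposition}\label{prop:interface}
For every labeling of the triangles of $[0,n]^2$, the numbers $G$ and $B$ of good and bad interior sides satisfy
$$
G\leq16B+32n.
$$
\end{proposition}

\begin{proof}
A \emph{region} is a maximal set of triangles of $[0,n]^2$ connected through neutral sides. Let $H$ be the graph whose vertices are the regions, with two regions adjacent if they share a good side. It is a minor of the planar adjacency graph of the triangles, so it is planar. The labels define a homomorphism $H\to\Gamma$. Weight each edge of $H$ by the number of good sides shared by the two regions. Then $w_k(v)$ is the number of good sides of type $k$ on the boundary of $v$, and Lemma~\ref{lem:planar} gives
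\begin{equation}\label{eq:sizes}
\sum_vs(v)\geq\tfrac34G.
\end{equation}

Let $b_k(v)$ be the number of other sides of type $k$ on the boundary of $v$. Each of these is bad or lies on the boundary of $[0,n]^2$. Give each boundary side of $v$ the sign of the adjacent triangle of $v$. Every triangle has one side of each type, so the signs of the boundary sides of type $k$ add up to the number of positive triangles of $v$ minus the number of negative ones. This number does not depend on $k$. Moreover, all good sides of $v$ have the same sign, which is determined by the label of $v$. Hence,
$$
|w_k(v)-w_j(v)|\leq b_k(v)+b_j(v)\qquad\text{for }j\neq k.
$$
Choosing $k$ with $w_k(v)=s(v)$ and summing over $j\neq k$, we get
$$
3s(v)-\sum_jw_j(v)\leq2\sum_jb_j(v).
$$
Each good or bad side lies on the boundary of two regions, so summing over $v$ yields
$$
3\sum_vs(v)-2G\leq2(2B+4n).
$$
By \eqref{eq:sizes}, the left-hand side is at least $G/4$.
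\end{proof}

\subsection{A potential without continuous sub-actions}

We can now prove our last result.

\theoremthree*

\begin{proof}
\emph{The nearest-neighbor potential.} Let $\Alp_0=V\times V$, which has $900$ elements. For $x\in\Alp_0^{\Z^d}$, write $x_m=(x_m^+,x_m^-)$. In each layer parallel to the first two axes, we read $x_m^\pm$ as the label of $\Delta_m^\pm$. For $a\in V$, let $\bar a$ be the constant configuration with value $(a,a)$.

Let $\sigma_k(a,b)$ be $0$, $1$, or $-17$, according to whether a side of type $k$ with positive label $a$ and negative label $b$ is neutral, good, or bad. Define
$$
h(x)=\sigma_1(x_0^+,x_{-e_1}^-)+\sigma_2(x_0^+,x_{-e_2}^-)+\sigma_3(x_0^+,x_0^-)-\sum_{i=3}^d\one_{\{x_0\neq x_{-e_i}\}}.
$$
For an invariant measure $\mu$, let $G_\mu$ and $B_\mu$ be the expected numbers of good and bad sides of $\Delta_0^+$. Integrating Proposition~\ref{prop:interface}, dividing by $n^2$, and letting $n\to\infty$, we find $G_\mu\leq16B_\mu$. Hence,
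$$
\int h\,d\mu\leq-B_\mu-\sum_{i=3}^d\mu\{x_0\neq x_{-e_i}\}\leq0.
$$
Since $h(\bar a)=0$, we have $\beta(h)=0$. If $\mu$ is maximizing, then $B_\mu=G_\mu=0$, and $x_0=x_{-e_i}$ almost surely for $i\geq3$. So the ergodic maximizing measures are exactly the Dirac masses at the $30$ points $\bar a$.

\smallskip
\emph{There is no continuous sub-action.} Put $\nu_1=e_1$, $\nu_2=e_2$, and $\nu_3=-e_1-e_2$. Let $ab$ be an edge of $\Gamma$ of color $k$, with $a\in V^+$. Define a configuration $x$ by
$$
x_m=
\begin{cases}
(a,a)&\text{if }\nu_k\cdot m>0,\text{ or if }\nu_k\cdot m=0\text{ and }k\neq3,\\
(a,b)&\text{if }\nu_k\cdot m=0\text{ and }k=3,\\
(b,b)&\text{if }\nu_k\cdot m<0.
\end{cases}
$$
In each layer, the labels $a$ and $b$ occupy two half-planes, separated by a straight line of good sides of type $k$. The translate $T^mx$ depends only on $j=\nu_k\cdot m$, and we denote it by $x^{(j)}$. Then $h(x^{(0)})=1$, and $h(x^{(j)})=0$ for $j\neq0$. Also, $x^{(j)}\to\bar a$ as $j\to+\infty$, and $x^{(j)}\to\bar b$ as $j\to-\infty$. For continuous $g$, the sum
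$$
\sum_{|j|\leq N}\dv g(x^{(j)})=\sum_{i=1}^d\sum_{|j|\leq N}\left(g_i(x^{(j+\nu_k\cdot e_i)})-g_i(x^{(j)})\right)
$$
telescopes, and it converges to $\nu_k\cdot(g(\bar a)-g(\bar b))$ as $N\to\infty$. If $h\leq\dv g$, it follows that
\begin{equation}\label{eq:calibration}
1\leq\nu_k\cdot\left(g(\bar a)-g(\bar b)\right).
\end{equation}
Add these inequalities over all the edges of $\Gamma$. Each vertex meets one edge of each color, and $\nu_1+\nu_2+\nu_3=0$, so the right-hand sides cancel. We obtain $45\leq0$, a contradiction.

\smallskip
\emph{The rate.} Suppose that $g$ depends only on the coordinates in $[-n,n]^d$ and that $h\leq\dv g+\epsilon$. On this cube, $x^{(j)}$ agrees with $\bar a$ for $j\geq2n+1$ and with $\bar b$ for $j\leq-2n-1$. So the telescoping sum already equals its limit for $N=2n+1$, and \eqref{eq:calibration} holds with $1$ replaced by $1-(4n+3)\epsilon$. Adding over the edges gives
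$$
\varepsilon_n(h)\geq\frac1{4n+3}.
$$
The matching upper bound is in Proposition~\ref{prop:bounded}.

\smallskip
\emph{Arbitrary alphabets.} We may assume that $\{0,1\}\subseteq\Alp$. Put $M=1803$. Encode the $j$th symbol of $\Alp_0$, for $1\leq j\leq900$, by the word indexed by $\{0,\dots,M-1\}$ that has a $1$ in the positions $0$, $1$, and $2j+1$, and a $0$ elsewhere. In a concatenation of code words, the pattern $11$ occurs only at the beginning of each word. Fix $a_0\in V$, and let $\psi\colon\Alp^M\to\Alp_0$ decode the code words and send all other words to $(a_0,a_0)$.

Write $\hat m=(Mm_1,m_2,\dots,m_d)$. Let $\Phi\colon\Alp_0^{\Z^d}\to\Alp^{\Z^d}$ place the code word of $x_m$ at the sites $\hat m,\dots,\hat m+(M-1)e_1$. Define $\Psi\colon\Alp^{\Z^d}\to\Alp_0^{\Z^d}$ by
$$
\Psi(y)_m=\psi\left(y_{\hat m},\dots,y_{\hat m+(M-1)e_1}\right).
$$
Then $\Phi T^m=T^{\hat m}\Phi$ and $\Psi T^{\hat m}=T^m\Psi$. Also, $\Psi\Phi=\mathrm{id}$, while $\Psi T^{je_1}\Phi$ is constantly equal to $\bar a_0$ for $0<j<M$.

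The potential $h'=h\circ\Psi$ is locally constant. Since $\Psi$ sends invariant measures to invariant measures, and $h'$ vanishes at the zero configuration, $\beta(h')=0$. Moreover,
$$
\sum_{j=0}^{M-1}h'\circ T^{je_1}\circ\Phi=h.
$$
Therefore, if $h'\leq\dv g'+\epsilon$, then $h\leq\dv g+M\epsilon$, where
$$
g_1=g_1'\circ\Phi\qquad\text{and}\qquad g_i=\sum_{j=0}^{M-1}g_i'\circ T^{je_1}\circ\Phi\quad\text{for }i\geq2.
$$
If $g'$ is continuous, so is $g$. If $g'$ depends only on $[-n,n]^d$, then $g$ depends only on $[-n-1,n+1]^d$. Thus $h'$ has no continuous sub-action, and $\varepsilon_n(h')\geq\varepsilon_{n+1}(h)/M$. Proposition~\ref{prop:bounded} again provides the upper bound.
\end{proof}

\begin{remark}
The inequalities \eqref{eq:calibration} are a lattice version of the paired calibrations of Lawlor and Morgan \cite{LM}. Adding them amounts to applying Stokes' formula on the closed surface obtained by gluing $30$ triangles according to $\Gamma$. Related gaps between linear balance conditions and geometric realizability occur for surfaces in Euclidean space \cite{BuragoIvanov} and for Wang tiles \cite{CGG}.
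\end{remark}

Our constructions use scales with unbounded ratios in Theorem~\ref{thm:tiling}, and several maximizing measures in Theorem~\ref{thm:mane}. We do not know whether these features are necessary.

\begin{question}
Does the Kelly--Sadun conjecture hold for linearly repetitive tilings? Does every locally constant potential on a full $\Z^d$-shift with a unique maximizing measure have a continuous sub-action?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bousch} T.~Bousch. La condition de Walters. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 34:287--311, 2001.

\bibitem{BI} R.~Brice\~no and G.~Iommi. Ergodic theorems for set maps under weak forms of additivity. arXiv preprint, 2025.

\bibitem{BuragoIvanov} D.~Burago and S.~Ivanov. Gaussian images of surfaces and ellipticity of surface area functionals. \emph{Geom. Funct. Anal.}, 14:469--490, 2004.

\bibitem{CGG} J.-R.~Chazottes, J.-M.~Gambaudo, and F.~Gautero. Tilings of the plane and Thurston semi-norm. \emph{Geom. Dedicata}, 173:129--142, 2014.

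\bibitem{Contreras} G.~Contreras. Ground states are generically a periodic orbit. \emph{Invent. Math.}, 205:383--412, 2016.

\bibitem{CLT} G.~Contreras, A.~O.~Lopes, and Ph.~Thieullen. Lyapunov minimizing measures for expanding maps of the circle. \emph{Ergodic Theory Dynam. Systems}, 21:1379--1409, 2001.

\bibitem{CG} J.-P.~Conze and Y.~Guivarc'h. Croissance des sommes ergodiques et principe variationnel. Unpublished manuscript, circa 1993.

\bibitem{Cuneo} N.~Cuneo. Additive, almost additive and asymptotically additive potential sequences are equivalent. \emph{Comm. Math. Phys.}, 377:2579--2595, 2020.

\bibitem{DP} T.~De~Pauw and W.~F.~Pfeffer. Distributions for which $\dv v=F$ has a continuous solution. \emph{Comm. Pure Appl. Math.}, 61:230--260, 2008.

\bibitem{Gale} D.~Gale. A theorem on flows in networks. \emph{Pacific J. Math.}, 7:1073--1082, 1957.

\bibitem{GQS} J.~Gonschorowski, A.~Quas, and J.~Siefken. Support stability of maximizing measures for shifts of finite type. \emph{Ergodic Theory Dynam. Systems}, 41:869--880, 2021.

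\bibitem{GH} W.~H.~Gottschalk and G.~A.~Hedlund. \emph{Topological Dynamics}. Amer. Math. Soc. Colloq. Publ.~36, 1955.

\bibitem{HS} W.~Holszty\'nski and J.~Slawny. Peierls condition and number of ground states. \emph{Comm. Math. Phys.}, 61:177--190, 1978.

\bibitem{JK} K.~Jacobs and M.~Keane. $0$-$1$-sequences of Toeplitz type. \emph{Z. Wahrscheinlichkeitstheorie Verw. Gebiete}, 13:123--131, 1969.

\bibitem{Jenkinson} O.~Jenkinson. Ergodic optimization in dynamical systems. \emph{Ergodic Theory Dynam. Systems}, 39:2593--2618, 2019.

\bibitem{JZ} O.~Jenkinson and H.~Zhao. Sharpness of the Dini condition in Liv\v sic's theorem and the Ma\~n\'e lemma. arXiv:2611.38520, 2026.

\bibitem{KellendonkSadun} J.~Kellendonk and L.~Sadun. Meyer sets, topological eigenvalues, and Cantor fiber bundles. \emph{J. London Math. Soc.}, 89:114--130, 2014.

\bibitem{KellySadun} M.~Kelly and L.~Sadun. Pattern equivariant mass transport in aperiodic tilings and cohomology. arXiv:1809.09789, 2018.

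\bibitem{KPR} P.~Klein, S.~A.~Plotkin, and S.~Rao. Excluded minors, network decomposition, and multicommodity flow. In \emph{Proc. 25th ACM Symposium on Theory of Computing}, pages 682--690, 1993.

\bibitem{Laczkovich} M.~Laczkovich. Uniformly spread discrete sets in $\R^d$. \emph{J. London Math. Soc.}, 46:39--57, 1992.

\bibitem{LM} G.~Lawlor and F.~Morgan. Paired calibrations applied to soap films, immiscible fluids, and surfaces or networks minimizing other norms. \emph{Pacific J. Math.}, 166:55--83, 1994.

\bibitem{MTW} J.~M.~Mackay, J.~T.~Tyson, and K.~Wildrick. Modulus and Poincar\'e inequalities on non-self-similar Sierpi\'nski carpets. \emph{Geom. Funct. Anal.}, 23:985--1034, 2013.

\bibitem{Mane} R.~Ma\~n\'e. On the minimizing measures of Lagrangian dynamical systems. \emph{Nonlinearity}, 5:623--638, 1992.

\bibitem{Miekisz1} J.~Mi\k{e}kisz. The global minimum of energy is not always a sum of local minima---a note on frustration. \emph{J. Stat. Phys.}, 71:425--434, 1993.

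\bibitem{Miekisz2} J.~Mi\k{e}kisz. An ultimate frustration in classical lattice-gas models. \emph{J. Stat. Phys.}, 90:285--300, 1998.

\bibitem{Savchenko} S.~V.~Savchenko. Cohomological inequalities for finite topological Markov chains. \emph{Funct. Anal. Appl.}, 33:236--238, 1999.

\end{thebibliography}

\end{document}
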